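\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ckq}{C_{k,q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\title{A short proof of the extremal theorem\\ for intersecting odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ckq$ be the union of $k\ge2$ cycles of odd length $q\ge5$ that share one vertex and are otherwise disjoint. Hou, Qiu and Liu (2016) proved that, for large $n$, the $n$-vertex extremal graphs for $\ckq$ are the balanced complete bipartite graphs with a $K_{k-1,k-1}$ added inside one class. We give a short, self-contained proof. It uses neither the stability theorem nor the Chv\'atal--Hanson theorem, and one weighted count yields both the bound and the extremal graphs. The proof works for all $n\ge432kq$, a range that is best possible up to the constant factor.
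\end{abstract}

\section{Introduction}

We work with finite simple graphs. We write $N_G(v)$ and $\deg_G(v)$ for the neighborhood and the degree of a vertex $v$, and $e(G)$ for the number of edges of $G$. For disjoint vertex sets $S$ and $T$, the number of edges inside $S$ is $e_G(S)$, and the number between $S$ and $T$ is $e_G(S,T)$. A {\it matching} $M$ is a set of pairwise disjoint edges, and $V(M)$ is the set of their ends.

A graph with no subgraph isomorphic to $H$ is {\it $H$-free}. The Tur\'an number $\ex(n,H)$ is the greatest number of edges in such a graph of order $n$, and the graphs attaining it are {\it extremal} for $H$. The balanced complete bipartite graph of order $n$ is denoted by $T_{n,2}$; it has $\lfloor n^2/4\rfloor$ edges. For $k$ triangles glued at a vertex, Erd\H{o}s, F\"uredi, Gould and Gunderson obtained the following.

\begin{thm}[\cite{EFGG}]
Let $F_k$ be the union of $k$ triangles that share one vertex and are otherwise disjoint. If $n\ge50k^2$, then $\ex(n,F_k)-e(T_{n,2})$ equals $k^2-k$ for odd $k$ and $k^2-\frac32k$ for even $k$.
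\end{thm}

Chen, Gould, Pfender and Wei~\cite{CGPW} extended this to larger cliques, and Chen and Lin~\cite{CL} recently showed that $n\ge4k$ suffices for triangles.

Longer odd cycles were treated by Hou, Qiu and Liu~\cite{HQL}. Let $\ckq$ be the union of $k$ cycles of length $q$ that share one vertex, the {\it center}, and are otherwise disjoint. For $n\ge4(k-1)$, let $\mathcal F_{n,k}$ consist of the graphs obtained from $T_{n,2}$ by adding the edges of a $K_{k-1,k-1}$ inside one class. They proved the next theorem for $n$ sufficiently large in terms of $k$ and $q$. We prove it with an explicit bound.

\begin{thm}\label{main}
Let $k\ge2$, let $q\ge5$ be odd, and let $n\ge432kq$. Then
$$\ex(n,\ckq)=e(T_{n,2})+(k-1)^2,$$
and the extremal graphs are exactly the members of $\mathcal F_{n,k}$.
\end{thm}

A bound of order $kq$ is necessary: for $n=k(q-1)$, the graph $K_n$ is $\ckq$-free and has more edges than the formula allows.

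The result of~\cite{HQL} has been extended to odd cycles of mixed lengths~\cite{HQL2,Yuan} and to odd-balloonings of trees and bipartite graphs~\cite{ZC,ZY}. To obtain the rough structure of an extremal graph, the papers~\cite{HQL,HQL2} use the Erd\H{o}s--Simonovits stability theorem, \cite{ZC} uses Simonovits' theorem on symmetric extremal graphs, and~\cite{ZY} uses progressive induction. For the exact count, all four rely on the Chv\'atal--Hanson formula~\cite{CH} for graphs of bounded degree and matching number.

The proof below quotes no outside result and needs no induction on $n$. Its main new step is Lemma~\ref{count}, in which a fractional vertex cover replaces the Chv\'atal--Hanson formula and the case analysis that goes with it. The other steps adapt known ideas. Lemma~\ref{embed} is essentially Claim~2 of~\cite{HQL}. Comparing the edges inside the classes with the edges missing between them, and deleting vertices that lower the difference, goes back to~\cite{EFGG} (see also~\cite{ZC}). Claim~\ref{cut} is the maximum degree argument of Erd\H{o}s~\cite{Erdos}, as used for stability by F\"uredi~\cite{Furedi}.

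Four lemmas are proved in Section~2, and Theorem~\ref{main} is deduced from them in Section~3.

\section{Lemmas}

Fix $k\ge2$ and an odd $q\ge5$, and put
$$r=k-1,\qquad h=kq.$$
Note that $\ckq$ has $k(q-1)+1<h$ vertices. We start with the lower bound.

\begin{lem}\label{lower}
No graph $G\in\mathcal F_{n,k}$ contains $\ckq$.
\end{lem}

\begin{proof}
Given a copy of $\ckq$, let $X$ be a side of the added $K_{r,r}$ that does not contain the center. Since $G-X$ is bipartite, all $k$ cycles meet $X$, and they do so in distinct vertices. But $|X|=k-1$.
\end{proof}

The next lemma is a crude form of the Erd\H{o}s--Gallai bound for paths~\cite{EG}, applied to a neighborhood.

\begin{lem}\label{sparse}
If $G$ is $\ckq$-free and has $n$ vertices, then $e_G(N_G(v))\le hn$ for every vertex $v$.
\end{lem}

\begin{proof}
A path on $h$ vertices in $N_G(v)$ would contain $k$ disjoint paths on $q-1$ vertices, and these would form a $\ckq$ with $v$. So there is no such path. Hence every nonempty subgraph of $G[N_G(v)]$ has a vertex of degree less than $h$, namely an end of a longest path. Deleting such vertices one at a time gives the bound.
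\end{proof}

To a graph $G$ with a partition $V(G)=V_0\cup V_1$ we attach two graphs on $V(G)$. The graph $I$ consists of the edges of $G$ {\it inside} the classes, and the graph $J$ consists of the pairs {\it missing} from $G$ between the classes. Thus
\begin{equation}\label{surplus}
e(G)=|V_0||V_1|+e(I)-e(J).
\end{equation}
Call the partition {\it linked} if any two vertices of the same class, equal or not, have at least $h$ common $G$-neighbors in the other class.

\begin{lem}\label{embed}
Let $G$ be a $\ckq$-free graph with a linked partition, and let $x\in V(G)$. If $M$ is a matching of $I-N_I(x)$ with no edge inside $N_J(x)$, then $\deg_I(x)+|M|\le r$.
\end{lem}

\begin{proof}
Otherwise choose $k$ edges from $M\cup\{xy:y\in N_I(x)\}$. Two of them can meet only at $x$. Mark $x$ and the ends of these edges as used. We complete each chosen edge to a $q$-cycle through $x$, by paths whose interior vertices are new:
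\begin{itemize}
\item for an edge $xy$, add an $x$--$y$ path of length $q-1$;
\item for an edge $uv\in M$ in the class of $x$, add an $x$--$u$ path of length $2$ and an $x$--$v$ path of length $q-3$;
\item for an edge $uv\in M$ in the other class, where say $u\notin N_J(x)$, add the edge $xu$ and an $x$--$v$ path of length $q-2$.
\end{itemize}
Each required length $\ell$ is at least $2$, and is even exactly when the two ends lie in the same class. So the path can be built by taking $\ell-2$ steps across the partition from $x$, and then passing through a common neighbor of the current vertex and the target. Every choice has at least $h$ candidates, while fewer than $h$ vertices are ever used. We obtain a $\ckq$, a contradiction.
\end{proof}

We now come to the main lemma.

\begin{lem}\label{count}
Let $G$ be a $\ckq$-free graph with a linked partition, and suppose that $e(I)-e(J)\ge r^2$. Then $e(J)=0$ and the edges of $I$ form a $K_{r,r}$.
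\end{lem}

\begin{proof}
Give each vertex $v$ the weight
$$w(v)=\deg_I(v)-\tfrac12\deg_J(v).$$
The weights sum to $2e(I)-e(J)>0$, so their maximum $W$ is positive. Let $x$ be any vertex of weight $W$, and put $T=N_J(x)$. Let $M$ be maximal among the matchings of $I-N_I(x)$ with no edge inside $T$, and put $S=N_I(x)\cup V(M)$. By maximality, every edge of $I$ meets $S$ or lies inside $T$.

Define $f(v)=1$ on $S$, $f(v)=\frac12$ on $T\setminus S$, and $f(v)=0$ elsewhere. By Lemma~\ref{embed},
$$\sum_v f(v)\le\deg_I(x)+2|M|+\tfrac12|T|\le2r-\deg_I(x)+\tfrac12|T|=2r-W.$$
Every edge $uv$ of $I$ has $f(u)+f(v)\ge1$, and this sum is $2$ for edges inside $S$. Moreover, $f\le1$ and $f(x)=0$. Therefore
$$\sum_v f(v)\deg_I(v)\ge e(I)+e_I(S),\qquad \sum_v f(v)\deg_J(v)\le2e(J)-|T|.$$
Combining these estimates with $e(I)-e(J)\ge r^2$ gives
$$r^2+e_I(S)+\tfrac12|T|\le\sum_v f(v)w(v)\le W\sum_v f(v)\le W(2r-W)\le r^2.$$
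Hence $e_I(S)=0$, $T=\emptyset$, and equality holds throughout. In particular, $W=r$ and every vertex of $S$ has weight $W$. Since $e_I(S)=0$, the matching $M$ is empty. So $S=N_I(x)$, and this set has $w(x)=r$ vertices and meets every edge of $I$.

Take $y\in S$. As $y$ also has weight $W$, the same argument shows that $S'=N_I(y)$ has $r$ vertices and meets every edge of $I$. The sets $S$ and $S'$ are disjoint, because $y\in S$ and $e_I(S)=0$. Thus every edge of $I$ joins $S$ to $S'$. Since $e(I)\ge r^2+e(J)$, all $r^2$ such pairs are edges, and $e(J)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $G$ be a $\ckq$-free graph on $n\ge432h$ vertices with $e(G)\ge\lfloor n^2/4\rfloor+r^2$. By Lemma~\ref{lower}, it is enough to show that $G\in\mathcal F_{n,k}$. Choose a partition $V(G)=V_0\cup V_1$ that minimizes $e(I)$. By~\eqref{surplus}, we have $e(I)-e(J)\ge r^2$. The assumption on $n$ can be written as $3hn\le(n/12)^2$.

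\begin{claim}\label{cut}
$e(J)\le2hn$, and $|V_i|\ge5n/12$ for $i=0,1$.
\end{claim}

\begin{proof}
Let $A$ be the neighborhood of a vertex of maximum degree in $G$, and let $B=V(G)\setminus A$. Summing the degrees over $B$ gives
$$e_G(A,B)+2e_G(B)\le|A||B|\le e(G)=e_G(A,B)+e_G(A)+e_G(B).$$
So $e_G(B)\le e_G(A)\le hn$ by Lemma~\ref{sparse}, and $e(I)\le2hn$ by the choice of the partition. Write $|V_0|=n/2+a$. Since $e(G)>n^2/4$, equation~\eqref{surplus} yields $e(J)+a^2\le e(I)\le2hn$. In particular, $|a|\le n/12$.
\end{proof}

\begin{claim}\label{degree}
$\deg_I(v)\le n/12$ for every vertex $v$.
\end{claim}

\begin{proof}
Let $d=\deg_I(v)$. Then $v$ has at least $d$ neighbors in the other class, since otherwise moving $v$ there would decrease $e(I)$. So $N_G(v)$ contains at least $d^2$ pairs with one vertex in each class. Each is an edge of $G$ or of $J$, whence
\[d^2\le e_G(N_G(v))+e(J)\le3hn\le(n/12)^2.\qedhere\]
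\end{proof}

Let $L=\{v:\deg_J(v)>n/6\}$. By Claim~\ref{cut}, $|L|\le 2e(J)/(n/6)\le24h$. In $G-L$, two vertices of the same class have at least
$$\frac{5n}{12}-2\cdot\frac n6-24h=\frac n{12}-24h\ge h$$
common neighbors in the other class, so the partition of $G-L$ is linked.

Suppose that $L\ne\emptyset$. Deleting $L$ removes at most $|L|n/12$ edges of $I$, by Claim~\ref{degree}, and at least $\frac12\sum_{v\in L}\deg_J(v)>|L|n/12$ edges of $J$. Hence $e(I-L)-e(J-L)>r^2$, which contradicts Lemma~\ref{count} for $G-L$.

So $L=\emptyset$, and Lemma~\ref{count} applies to $G$ itself. All pairs between $V_0$ and $V_1$ are edges, and the remaining edges form a $K_{r,r}$, which is connected and therefore lies in one class. Finally, $|V_0||V_1|=e(G)-r^2\ge\lfloor n^2/4\rfloor$, so the partition is balanced and $G\in\mathcal F_{n,k}$. \qed

\end{document}
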